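# Variable-step BDF2 for the Allen–Cahn equation needs no step-ratio restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Tang and Zhou proved that the variable-step BDF2 scheme for the Allen–Cahn equation preserves the maximum principle and converges in the maximum norm when adjacent step ratios stay below $1+\sqrt2$. Energy laws are known for ratios up to about $4.8645$. We remove the ratio restriction from all three results, for the same scheme. The maximum principle holds on every time mesh under the step bound previously known for uniform meshes, and the constant in this bound is optimal. Under a bound at most twice as strict, the original energy decreases. A modified energy law for bounded solutions, and second-order maximum-norm convergence, hold on every mesh with no coupling between the time and space steps.

## 1. Setting and known results

Consider
$$u_t=\varepsilon^2\Delta u-f(u),\qquad f(u)=u^3-u,$$
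on $(0,L)^2$ with periodic boundary conditions. Let $h=L/M$ with $M\ge3$, and put
$$\mu=\varepsilon^2/h^2,\qquad K=2+4\mu,\qquad \Lambda=2+8\mu .$$
The five-point discretization of $-\varepsilon^2\Delta$ is $A=4\mu(I-P)$, where $P$ averages over the four neighbours. It is symmetric with spectrum in $[0,8\mu]$. For grid functions let $\langle v,w\rangle=h^2\sum_i v_iw_i$, with norm $\|\cdot\|$, and
$$E(v)=\tfrac12\langle Av,v\rangle+\tfrac14\|1-v^2\|^2,\qquad F(v)=-\nabla E(v)=-Av-f(v).$$

A *mesh* is any sequence $0=t_0<\dots<t_N$. Its steps are $\tau_n=t_n-t_{n-1}$ and its ratios are $r_n=\tau_n/\tau_{n-1}$, with $r_1=0$. Throughout, $\tau<1$ denotes an upper bound for the steps. Put
$$\delta v^n=\frac{v^n-v^{n-1}}{\tau_n},\qquad Dv^n=\frac{1+2r_n}{1+r_n}\,\delta v^n-\frac{r_n}{1+r_n}\,\delta v^{n-1}.$$
We study the scheme of [1], which is BDF2 with a backward Euler first step:
$$Du^n=F(u^n),\qquad n\ge1. \tag{1}$$

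The best previous results known to me are the following.

**Maximum principle and maximum-norm error.** Suppose $r_n\le r_*$, where $1\le r_*<1+\sqrt2$, and let $\eta=2r_*^2/(1+r_*)^2\in[\frac12,1)$. Liao, Tang and Zhou [1] proved that (1) preserves the bound $\|u^n\|_\infty\le1$ if
$$K\tau_n\le\frac{(1-\eta)\big((1+2r_n)\eta-r_n^2\big)}{\eta^2(1+r_n)}\qquad(n\ge1). \tag{2}$$
At $r_n=r_*$ the right side equals $1/2$ for $r_*=1$ and $1/48$ for $r_*=2$, and it tends to $0$ as $r_*\to1+\sqrt2$. Under (2) they also obtained an $O(\tau^2+h^2)$ maximum-norm error bound with growth factor $e^{4t_n/(1-\eta)}\ge e^{8t_n}$. The later maximum principles for linear BDF2 schemes [2, 3] also require $r_n<1+\sqrt2$.

**Energy.** A modified energy law was proved in [1] for $r_n<3.561$; see [4] for linear diffusion. The admissible ratio for gradient flows was later raised to about $4.8645$ [5, 6, 3].

**Arbitrary meshes.** Li and Liao [7] proved that BDF2 is stable on arbitrary meshes for ODEs with Lipschitz constant $L_f$, with stability factor $e^{4L_ft}$. Here $L_f$ is of order $\varepsilon^2/h^2$, so their estimate is not uniform in $h$. It gives neither a maximum principle nor an energy law.

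**Constant steps.** The monotonicity threshold $1/2$ for constant-step BDF2 with a suitable starting step goes back to work of Hundsdorfer, Ruuth and Spiteri [8].

## 2. New results

None of the theorems below restricts the step ratios.

For $\lambda>0$, call a mesh *$\lambda$-positive* if the solution of the scalar problem $Dy^n=-\lambda y^n$, $y^0=1$, is positive for all $n$.

**Theorem 1 (maximum principle).** Let $\|u^0\|_\infty\le1$. On every mesh with
$$\tau\,(2+4\varepsilon^2/h^2)\le\tfrac12, \tag{3}$$
the solution of (1) satisfies $\|u^n\|_\infty\le1$ for all $n$. More generally, this holds on every $K$-positive mesh. Each of (2) and (3) implies $K$-positivity.

Thus Theorem 1 contains the maximum principle of [1].

**Theorem 2 (original energy).** Let $\|u^0\|_\infty\le1$. On every mesh with $\tau(2+8\varepsilon^2/h^2)\le\frac12$,
$$E(u^n)+\tfrac38\tau_n\|\delta u^n\|^2\le E(u^{n-1})\qquad(n\ge1).$$

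For the next result, fix $B\ge1$ and put $\ell=\frac32B^2$. Let $\varphi_j$ be a real orthonormal eigenbasis of $A_B=A+(\ell-1)I$, with eigenvalues $\lambda_j>0$. Define $\widehat E^0=E(u^0)$ and, for $n\ge1$,
$$\widehat E^n=E(u^n)+\sum_j\frac{\tau}{1+\tau\lambda_j}\Big(\langle\delta u^n,\varphi_j\rangle\,\langle\delta u^n-Du^n,\varphi_j\rangle\Big)_+ ,$$
where $x_+=\max(x,0)$. Then $\widehat E^1=E(u^1)$, and for $n\ge2$ the Cauchy–Schwarz inequality gives
$$0\le\widehat E^n-E(u^n)\le\tau\|\delta u^n\|\,\|\delta u^n-\delta u^{n-1}\|.$$

**Theorem 3 (modified energy, no CFL condition).** Let $\tau\le4/(15B^2)$.

(a) If $\|u^n\|_\infty\le B$ for $0\le n\le N$, then
$$\widehat E^n+\tfrac1{10}\tau_n\|\delta u^n\|^2\le\widehat E^{n-1}\qquad(1\le n\le N).$$
In particular, $E(u^n)\le E(u^0)$.

(b) The hypothesis of (a) holds automatically if
$$B>B_0:=\max\{\|v\|_\infty:E(v)\le E(u^0)\}.$$
Moreover, $B_0^2\le C(\varepsilon,L)\,(1+E(u^0))\log M$.

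For $\|u^0\|_\infty\le1$, condition (3) gives $\tau<1/4<4/15$, so part (a) applies with $B=1$. Part (b) covers arbitrary data and all times, with a step bound that depends only logarithmically on $h$.

For the error estimates, let $\|v\|_W$ be the sum of the moduli of the Fourier coefficients of $v$. For a grid function we use its $M^2$ discrete coefficients, normalized so that $\|1\|_W=1$. Let $u$ be a smooth solution on $[0,T]$, let $t_N\le T$, and let $U^n$ be the grid restriction of $u(t_n)$. Take $u^0=U^0$. For $X\in\{\infty,W\}$ put $|v|_X=\max_{[0,T]}\|v(t)\|_X$ and
$$R_X(t)=\tau^2|u_{tt}|_X+t\Big(\frac{\tau^2}3|u_{ttt}|_X+\frac{\varepsilon^2h^2}{12}\big(|u_{xxxx}|_X+|u_{yyyy}|_X\big)\Big).$$
These quantities are $O(\tau^2+h^2)$, since $\|v\|_W\le C\|v\|_{H^2}$.

**Theorem 4 (maximum-norm convergence).**

(a) If $|u(\cdot,0)|\le1$ and the mesh is $K$-positive, then
$$\|U^n-u^n\|_\infty\le e^{t_n/(1-\tau)}R_\infty(t_n).$$
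Under (3) the exponential is at most $e^{4t_n/3}$.

(b) Let $\kappa=1+3(1+|u|_W)^2$. On every mesh with $\kappa\tau\le\frac12$ and $e^{2\kappa T}R_W(T)<1$,
$$\|U^n-u^n\|_\infty\le e^{2\kappa t_n}R_W(t_n).$$

Part (b) only asks that $\tau$ and $h$ be small, independently of each other. It also verifies the boundedness hypothesis of Theorem 3(a) with $B=1+|u|_\infty$, which does not depend on $h$.

Finally, let $\tau_{\rm MP}$ be the supremum of those $\tau<1$ for which $\|u^n\|_\infty\le1$ holds for all data with $\|u^0\|_\infty\le1$ and all meshes with steps at most $\tau$. Define $\tau_E$ in the same way for the property $E(u^n)\le E(u^{n-1})$.

**Theorem 5 (sharpness).**
$$\frac1{2K}\le\tau_{\rm MP}\le\min\Big\{\frac14,\frac{2\sqrt2}K\Big\},\qquad \frac1{2\Lambda}\le\tau_E\le\frac14 .$$
If $M$ is even and $\Lambda>3$, then also $\tau_E\le\frac1{2(\Lambda-3)}$.

Letting $\mu\to0$ shows that the constant $\frac12$ cannot be increased in Theorem 1 or in Theorem 2. For every $\varepsilon$ and $h$, condition (3) is within a factor $4\sqrt2$ of the true threshold. For even $M$, Theorem 2 is also asymptotically exact as $\mu\to\infty$.

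The energy law of [1] needs no bound on $\|u^n\|_\infty$. Within its range of ratios it is therefore not a special case of Theorem 3.

## 3. BDF2 as an averaging method

Put
$$\theta_n=\frac{r_n}{1+2r_n}\in[0,\tfrac12).$$
Thus $\theta_1=0$, and $\theta_n=\tau_n/(\tau_{n-1}+2\tau_n)$ for $n\ge2$. With the convention $\delta v^0=0$, the definition of $D$ is equivalent to
$$\delta v^n=\theta_n\,\delta v^{n-1}+(1-\theta_n)Dv^n. \tag{4}$$

For a sequence $(g^n)_{n\ge1}$ define $\bar g^0=0$ and $\bar g^n=\theta_n\bar g^{n-1}+(1-\theta_n)g^n$. Then $Dv=g$ if and only if $\delta v=\bar g$. For $n\ge1$, $\bar g^n$ is a convex combination of $g^1,\dots,g^n$ in which $g^1$ has weight $\theta_2\cdots\theta_n\le2^{1-n}$. This is the kernel representation of Li and Liao [7].

By (4), step $n$ of the scheme reads
$$u^n-(1-\theta_n)\tau_nF(u^n)=u^{n-1}+\theta_n\tau_n\,\delta u^{n-1}. \tag{5}$$
The Hessian of $E$ is at least $A-I$. Since $\tau_n<1$, the left side of (5) is the gradient of a smooth, strongly convex function of $u^n$. So (5) has a unique solution, which depends smoothly on the data and on $\tau_n$. We shall use the following consequence.

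**Shortening the last step.** If the earlier steps are fixed and $\tau_n$ decreases to $0$, then $u^n$ varies continuously and tends to $u^{n-1}$.

The Hessian bound and Taylor's formula at $u^n$ also give
$$E(u^n)-E(u^{n-1})\le-\tau_n\langle F(u^n),\delta u^n\rangle-\tfrac12\tau_n^2\langle(A-I)\delta u^n,\delta u^n\rangle. \tag{6}$$

## 4. The maximum principle

We follow the solution together with a linear extrapolation of it. The recombined variable $(u^n-\eta u^{n-1})/(1-\eta)$ of [1] (compare [8]) is an extrapolation over a time proportional to $\tau_n$. We instead extrapolate over a time comparable to $1/K$, however small $\tau_n$ is.

**Lemma 1.** Let $\lambda>0$, $z_n=\lambda\tau_n$ and $\beta_n=(1-\theta_n)z_n$. A mesh is $\lambda$-positive if and only if there are positive numbers $c_0,\dots,c_N$ with
$$\theta_n(z_n+c_n)\le c_{n-1}\big(1-(1-\theta_n)c_n\big)\qquad(1\le n\le N). \tag{7}$$
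In that case there are weights $w_{nj}\ge0$, depending only on $\lambda$ and the mesh, such that every scalar or vector solution of $Dv^n+\lambda v^n=\lambda g^n$ satisfies, for $n\ge1$,
$$v^n=w_{n0}v^0+\sum_{j=1}^nw_{nj}g^j,\qquad \sum_{j=0}^nw_{nj}=1,\qquad w_{nn}=\frac{\beta_n}{1+\beta_n}. \tag{8}$$

*Proof.* Assume (7). Put $s^n=\delta v^n/\lambda$ and $\tilde v^n=v^n+c_ns^n$, so that $\tilde v^0=v^0$. Drop the index $n$ from $\theta,z,\beta$. From (4) and $v^n=v^{n-1}+zs^n$ we get
$$(1+\beta)s^n=\theta s^{n-1}+(1-\theta)(g^n-v^{n-1}).$$
Since $s^{n-1}=(\tilde v^{n-1}-v^{n-1})/c_{n-1}$, it follows that for every real $c$,
$$(1+\beta)(v^n+cs^n)=\Big[1-(1-\theta)c-\frac{\theta(z+c)}{c_{n-1}}\Big]v^{n-1}+\frac{\theta(z+c)}{c_{n-1}}\,\tilde v^{n-1}+(1-\theta)(z+c)\,g^n .$$
The three coefficients on the right add up to $1+\beta$. By (7) they are nonnegative for $0\le c\le c_n$. Taking $c=0$ and $c=c_n$, induction shows that both $v^n$ and $\tilde v^n$ are convex combinations of $v^0,g^1,\dots,g^n$. This gives (8).

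The bracket is strictly decreasing in $c$, so it is positive at $c=0$. Hence $w_{n0}>0$ for all $n$. Taking $g=0$ and $v^0=1$ shows that the mesh is $\lambda$-positive.

Conversely, suppose $Dy=-\lambda y$ with all $y^n>0$. Set $c_0=1$ and $c_n=y^n/\bar y^n$ for $n\ge1$. Then $c_1=1$, so (7) holds for $n=1$. For $n\ge2$, the relation $\delta y=-\lambda\bar y$ and the definition of $\bar y$ give
$$y^{n-1}=(z_n+c_n)\bar y^n,\qquad \theta_n\bar y^{n-1}=\big(1-(1-\theta_n)c_n\big)\bar y^n .$$
So (7) holds with equality. ∎

**Lemma 2.** If $z_n\le\frac12$ for all $n$, then (7) holds with $c_0=1$ and
$$c_n=\frac2{3+2z_n}\in\big[\tfrac12,\tfrac23\big)\qquad(n\ge1).$$

*Proof.* For $n=1$, (7) says $c_1\le1$. For $n\ge2$ write $x=z_{n-1}$ and $z=z_n$, so that $\theta_n=z/(x+2z)$. The right side of (7) minus the left side, multiplied by $(x+2z)(3+2x)(3+2z)$, equals
$$2\big[x(1+2z)+4z+4z^2\big]-z(2+3z+2z^2)(3+2x).$$
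This factors as
$$(1-2z)\big[2x(1+z)^2+z(2+3z)\big],$$
which is nonnegative. ∎

**Proof of Theorem 1.** By Lemmas 1 and 2 with $\lambda=K$, condition (3) implies $K$-positivity. With the different choice $c_0=1$, $c_n=\eta z_n/(1-\eta)$, inequality (7) becomes
$$\frac{\theta_nr_n}{\eta}\le1-\frac{(1-\theta_n)\eta z_n}{1-\eta},$$
which is exactly (2). So (2) also implies $K$-positivity.

Now let the mesh be $K$-positive, and let $Q=\{v:\|v\|_\infty\le1\}$. The map
$$G(v)=v+\frac{F(v)}K=\frac{4\mu Pv+3v-v^3}{4\mu+2}$$
sends $Q$ into $Q$, because $|3s-s^3|\le2$ for $|s|\le1$. The scheme is $Du^n+Ku^n=KG(u^n)$.

Suppose $u^0,\dots,u^{n-1}\in Q$. By (8), $(1+\beta_n)u^n=b+\beta_nG(u^n)$, where $b$ is a convex combination of $u^0,G(u^1),\dots,G(u^{n-1})$. Thus
$$u^n-(1-\theta_n)\tau_nF(u^n)=b\in Q.$$
If $u^n$ had a maximum larger than $1$ at a node $i$, then $F(u^n)_i<0$, and so $b_i>1$. This is impossible. A minimum below $-1$ is excluded in the same way. Hence $u^n\in Q$. ∎

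**Remark.** The same proof applies to $Du^n=F_n(u^n)$ with $F_n(v)=-m_nAv-Sv+b_n$, where $S>0$ and the grid functions $m_n,b_n$ satisfy $0\le m_n\le m_*$ and $\|b_n\|_\infty\le S$ whenever the earlier iterates lie in $Q$. One takes $K=S+4\mu m_*$; then $v+F_n(v)/K$ maps $Q$ into $Q$. The stabilized linear scheme of [2], and the scheme BDF2-sESAV-I of [3] for the double-well potential, have this form. Their maximum principles therefore also hold for arbitrary ratios when $K\tau\le\frac12$.

## 5. Decay of the original energy

Write $d^n=\delta u^n$ and $p^n=F(u^n)-d^n$. Then $p^1=0$, and for $n\ge2$ equation (4) gives
$$\theta_nd^{n-1}=\theta_nd^n-(1-\theta_n)p^n,\qquad p^n=\theta_n\big(p^{n-1}+F(u^n)-F(u^{n-1})\big). \tag{9}$$

**Proof of Theorem 2.** Since $K\le\Lambda$, Theorem 1 gives $u^n\in Q$. On the convex set $Q$, the Hessian $A+\operatorname{diag}(3v^2-1)$ of $E$ has spectrum in $[-1,\Lambda]$. Hence
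$$\|F(u^n)-F(u^{n-1})\|\le z_n\|d^n\|,\qquad z_n=\Lambda\tau_n\le\tfrac12 .$$
Take $c_n$ from Lemma 2 and put $a_n=1-c_n\in(0,\frac12]$ for $n\ge1$. We claim that
$$\|p^n\|\le a_n\|d^n\|.$$
This is clear for $n=1$. If it holds for $n-1$, then (9) yields
$$\|p^n\|\le a_{n-1}\theta_n\|d^{n-1}\|+\theta_nz_n\|d^n\|\le\theta_n(a_{n-1}+z_n)\|d^n\|+(1-\theta_n)a_{n-1}\|p^n\|.$$
Substituting $c_j=1-a_j$ turns (7) into
$$\theta_n(a_{n-1}+z_n)\le a_n\big(1-(1-\theta_n)a_{n-1}\big),$$
and the claim follows.

Consequently $\langle F(u^n),d^n\rangle=\|d^n\|^2+\langle p^n,d^n\rangle\ge\frac12\|d^n\|^2$. By (6) and $\tau_n\le\frac14$,
$$E(u^n)-E(u^{n-1})\le-\tfrac12\tau_n(1-\tau_n)\|d^n\|^2\le-\tfrac38\tau_n\|d^n\|^2. \qquad∎$$

## 6. An energy law without a CFL condition

The proof rests on a scalar inequality, applied to each eigenmode.

**Lemma 3.** Let $\lambda\ge0$, $0<k\le\tau$, $0<\theta\le\frac12$ and $\omega=\tau/(1+\tau\lambda)$. Suppose the real numbers $d,p,d_-,p_-,g$ satisfy
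$$\theta d_-=\theta d-(1-\theta)p,\qquad p=\theta(p_--k\lambda d+kg).$$
Then
$$Z:=\omega(-dp)_+-\omega(-d_-p_-)_+-kd\big(d+p+\tfrac12k\lambda d\big)\le-k\big(\tfrac25d^2-\tfrac58\tau^2g^2\big).$$

*Proof.* Changing all five signs if necessary, assume $d\ge0$. If $p\ge0$, then $Z\le-kd^2$ and we are done.

Otherwise put $q=-p/\theta>0$, $m=(-p_-)_+$ and $e=k|g|$. Since $\theta\le\frac12$,
$$-p\le q/2,\qquad d_-=d+(1-\theta)q\ge d+q/2 .$$
Therefore
$$Z\le\tfrac12(\omega+k)\,dq-\omega dm-\tfrac12\omega qm-kd^2-\tfrac12k^2\lambda d^2 .$$
The identity $-p_-=q-k\lambda d+kg$ gives
$$q\le m+k\lambda d+e,\qquad qm\ge m(m+k\lambda d-e),$$
where the second inequality is trivial if $m=0$. Inserting both,
$$Z\le-k\big(1-\tfrac12\omega\lambda\big)d^2+\tfrac12(\omega+k)\,de-\tfrac12\big(\omega(1+k\lambda)-k\big)dm+\tfrac12\omega\,m(e-m).$$
The third term is nonpositive, because $k\le\tau$ implies $k/(1+k\lambda)\le\omega$. The last term is at most $\omega e^2/8$.

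Put $s=\omega/\tau=1-\omega\lambda\in(0,1]$ and $\gamma=\tau|g|$. Using $k\le\tau$ again, we obtain
$$\frac Zk+\frac25d^2-\frac58\gamma^2\le-\frac{1+s}2\,(d^2-\gamma d)+\frac s8\gamma^2+\frac25d^2-\frac58\gamma^2 .$$
The right side is affine in $s$. At $s=0$ it equals $-\frac1{10}(d-\frac52\gamma)^2$. At $s=1$ it equals $-\frac1{10}d^2-\frac12(d-\gamma)^2$. So it is nonpositive on $[0,1]$. ∎

**Proof of Theorem 3(a).** The step condition says $\ell\tau\le\frac25$. We have $F(v)=-A_Bv-f_B(v)$, where $f_B(s)=s^3-\ell s$ satisfies $|f_B'|\le\ell$ on $[-B,B]$. Hence
$$F(u^n)-F(u^{n-1})=-\tau_nA_Bd^n+\tau_ng^n,\qquad\|g^n\|\le\ell\|d^n\|.$$
Since $A-I=A_B-\ell I$, inequality (6) reads
$$E(u^n)-E(u^{n-1})\le-\tau_n\big\langle d^n,\;d^n+p^n+\tfrac12\tau_nA_Bd^n\big\rangle+\tfrac12\ell\tau_n^2\|d^n\|^2. \tag{10}$$
For $n=1$ we have $p^1=0$, so (10) gives $\widehat E^1-\widehat E^0\le-\frac45\tau_1\|d^1\|^2$.

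Let $n\ge2$. By (9), the $\varphi_j$-components of $d^n,p^n,d^{n-1},p^{n-1},g^n$ satisfy the hypotheses of Lemma 3 with $\lambda=\lambda_j$, $k=\tau_n$ and $\theta=\theta_n$. Note that $\delta u^n-Du^n=-p^n$. Summing over $j$ and using (10),
$$\widehat E^n-\widehat E^{n-1}\le-\tau_n\Big(\frac25-\frac58(\ell\tau)^2-\frac12\ell\tau\Big)\|d^n\|^2\le-\frac{\tau_n}{10}\|d^n\|^2. \qquad∎$$

**Proof of Theorem 3(b).** We show by induction that $\|u^n\|_\infty\le B_0$. This is true for $n=0$. Assume it up to $n-1$.

If $\|u^n\|_\infty>B$, shorten the last step until the new last iterate $v$ has $\|v\|_\infty=B$. Part (a) applies to the shortened mesh, because it has no ratio condition. It gives $E(v)\le E(u^0)$, so $\|v\|_\infty\le B_0<B$, a contradiction. Hence $\|u^n\|_\infty\le B$, and part (a) then gives $\|u^n\|_\infty\le B_0$.

To bound $B_0$, index the discrete Fourier modes by $j\in\mathbb Z^2\cap(-M/2,M/2]^2$. The eigenvalues of $A$ are
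$$\nu_j=4\mu\big(\sin^2(\pi j_1/M)+\sin^2(\pi j_2/M)\big)\ge16\varepsilon^2|j|^2/L^2 .$$
By the Cauchy–Schwarz inequality and Parseval's identity,
$$\|v\|_\infty^2\le\sum_j\frac1{1+\nu_j}\,\sum_j(1+\nu_j)|\hat v_j|^2\le C(\varepsilon,L)\log M\;\langle(I+A)v,v\rangle .$$
Finally, $s^2\le\frac12(1-s^2)^2+\frac32$ gives $\langle(I+A)v,v\rangle\le2E(v)+\frac32L^2$. ∎

## 7. Error estimates

We use four standard properties of $\|\cdot\|_W$. It dominates the maximum norm, it is submultiplicative, it is translation invariant, and it does not increase under restriction to the grid. The last property holds because each discrete Fourier coefficient is the sum of the continuous coefficients in one residue class.

### Consistency

Let $\rho^n=DU^n-F(U^n)$, and let $X\in\{\infty,W\}$. The time discretization contributes at most $\frac12\tau|u_{tt}|_X$ to $\|\rho^1\|_X$. For $n\ge2$, the interpolation error formula gives
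$$u_t(t_n)-Du(t_n)=\tau_n(\tau_n+\tau_{n-1})\,u[t_{n-2},t_{n-1},t_n,t_n].$$
By the Hermite–Genocchi formula for the divided difference, this has norm at most $\frac13\tau^2|u_{ttt}|_X$. Taylor's formula with integral remainder bounds the spatial contribution by $\frac1{12}\varepsilon^2h^2(|u_{xxxx}|_X+|u_{yyyy}|_X)$.

Put $\sigma^n=\|\rho^n\|_X$. Since $\sigma^1$ has weight at most $2^{1-k}$ in $\bar\sigma^k$,
$$\sum_{k=1}^n\tau_k\bar\sigma^k\le R_X(t_n). \tag{11}$$

### A Gronwall inequality

Let $0\le a<1/\tau$, let $R$ be nonnegative and nondecreasing, and let $x_n\ge0$. Then
$$x_n\le R(t_n)+a\sum_{k=1}^n\tau_k\max_{1\le j\le k}x_j\ \text{ for all }n\quad\Longrightarrow\quad x_n\le e^{at_n/(1-a\tau)}R(t_n). \tag{12}$$
To see this, fix $n$ and put $S_m=R(t_n)+a\sum_{k\le m}\tau_k\max_{j\le k}x_j$ for $0\le m\le n$. Then $\max_{j\le m}x_j\le S_m$, so $S_m\le S_{m-1}/(1-a\tau_m)\le e^{a\tau_m/(1-a\tau)}S_{m-1}$.

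### Proof of Theorem 4(a)

Take $X=\infty$ and $e^n=U^n-u^n$. By the continuous maximum principle and Theorem 1, both $U^n$ and $u^n$ lie in $Q$. So $f(U^n)-f(u^n)=q^ne^n$ pointwise, with $-1\le q^n\le2$. The error satisfies
$$De^n+Ke^n=4\mu Pe^n+(2-q^n)e^n+\rho^n,\qquad e^0=0.$$
The right side has maximum norm at most $(K+1)\|e^n\|_\infty+\sigma^n$.

Let $y$ solve the scalar problem $Dy^n=y^n+\sigma^n$, $y^0=0$. Equivalently, $Dy^n+Ky^n=(K+1)y^n+\sigma^n$. Applying (8) with $\lambda=K$ to both $e$ and $y$ gives
$$\|e^n\|_\infty-y^n\le\frac{K+1}K\sum_{j=1}^nw_{nj}\big(\|e^j\|_\infty-y^j\big).$$
Here $\frac{K+1}Kw_{nn}<1$, because $\beta_n<K$. By induction, $\|e^n\|_\infty\le y^n$; in particular $y^n\ge0$.

Since $\delta y=\bar y+\bar\sigma$, inequality (11) gives
$$y^n\le R_\infty(t_n)+\sum_{k=1}^n\tau_k\max_{j\le k}y^j .$$
Now apply (12) with $a=1$. ∎

### Unconditional linear stability

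**Lemma 4.** Let $\lambda\ge0$, and let complex sequences satisfy $De^n+\lambda e^n=g^n$. Then on every mesh
$$|e^n|\le|e^0|+\sum_{k=1}^n\tau_k|\bar g^k| .$$

*Proof.* We have $\delta e=\bar g-\lambda\bar e$. With $z=\lambda\tau_n$, this reads
$$\big(1+(1-\theta_n)z\big)e^n=e^{n-1}-\theta_nz\,\bar e^{n-1}+\tau_n\bar g^n .$$
Now $|\bar e^{n-1}|\le\max_{j<n}|e^j|$ and $\theta_n\le1-\theta_n$. Hence $|e^n|\le\max_{j<n}|e^j|+\tau_n|\bar g^n|$, and induction finishes the proof. ∎

### Proof of Theorem 4(b)

Take $X=W$. The error satisfies
$$De^n+Ae^n=\rho^n-\big(f(U^n)-f(u^n)\big),\qquad e^0=0.$$
Suppose first that $\|e^j\|_W\le1$ for all $j\le n$. Then $U^j$ and $u^j$ have $W$-norm at most $1+|u|_W$. Submultiplicativity gives $\|f(U^j)-f(u^j)\|_W\le\kappa\|e^j\|_W$.

Apply Lemma 4 to each discrete Fourier coefficient, sum over the modes, and use (11). For every $m\le n$,
$$\|e^m\|_W\le R_W(t_m)+\kappa\sum_{k=1}^m\tau_k\max_{j\le k}\|e^j\|_W .$$
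By (12),
$$\|e^m\|_W\le e^{2\kappa t_m}R_W(t_m)<1\qquad(m\le n). \tag{13}$$

It remains to remove the assumption. Suppose $n$ is the first index with $\|e^n\|_W>1$. By (13) applied up to $n-1$, we have $\|e^{n-1}\|_W<1$. Shorten the last step until the error at the new final time has $W$-norm exactly $1$. The shortened mesh satisfies the hypotheses of the theorem, so (13) shows that this norm is less than $1$, a contradiction.

Thus (13) holds for all indices, and $\|e^n\|_\infty\le\|e^n\|_W$ completes the proof. ∎

## 8. Proof of Theorem 5

The lower bounds are Theorems 1 and 2. For the upper bounds we linearize at equilibria. This is legitimate because, on a fixed finite mesh, $u^n$ depends smoothly on $u^0$.

**A scalar observation.** Suppose $\lambda\tau>\frac12$. Solve $Dy=-\lambda y$, $y^0=1$, with a constant step $k\le\tau$ such that $z=\lambda k>\frac12$. For $n\ge2$,
$$(3+2z)y^n-4y^{n-1}+y^{n-2}=0.$$
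The characteristic roots are $(2\pm i\sqrt{2z-1})/(3+2z)$. Hence
$$y^n=C(3+2z)^{-n/2}\cos(n\alpha+\alpha_0),\qquad C\ne0,\qquad \alpha=\arctan\tfrac12\sqrt{2z-1}.$$
Choose $k$ so that $\alpha/\pi$ is irrational. Then the phases are dense modulo $2\pi$. So $y^n<0$ for some $n$. Taking a phase close to $\pi/2$ also gives $|y^{m+1}|>|y^m|$ for some $m$.

**Constant data.** Take $u^0\equiv1-s$ with $s>0$ small, and $\lambda=2$. Then
$$u^n=1-sy^n+O(s^2),\qquad E(u^n)=L^2s^2(y^n)^2+O(s^3).$$
If $\tau>\frac14$, both the maximum principle and energy decay fail. Thus $\tau_{\rm MP}\le\frac14$ and $\tau_E\le\frac14$.

**Checkerboard data.** Let $M$ be even and $\chi_{ij}=(-1)^{i+j}$, so that $A\chi=8\mu\chi$. Take $u^0=s\chi$ and $\lambda=8\mu-1=\Lambda-3>0$. Then
$$u^n=sy^n\chi+O(s^2),\qquad E(u^n)=L^2\big(\tfrac14+\tfrac12\lambda s^2(y^n)^2\big)+O(s^3).$$
Energy decay fails if $\lambda\tau>\frac12$. Thus $\tau_E\le1/(2(\Lambda-3))$.

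**Data perturbed at one node.** Suppose $K\tau>2\sqrt2$. Let $\mathbf e$ be the indicator of a node $i$, and take $u^0=1-s\mathbf e$. Then $u^n=1-sv^n+O(s^2)$, where
$$Dv^n=-Hv^n,\qquad v^0=\mathbf e,\qquad H=A+2I=KI-4\mu P.$$
Take $\tau_2=\tau$ and let $\tau_1\to0$. Then $v^1\to\mathbf e$, $\delta v^1\to-H\mathbf e$ and $\theta_2\to\frac12$. By (4), the second iterate tends to
$$(I+\tfrac\tau2H)^{-1}(I-\tfrac\tau2H)\,\mathbf e=\big(2(I+\tfrac\tau2H)^{-1}-I\big)\mathbf e .$$

Put $x=(1+K\tau/2)^{-1}<\sqrt2-1$. Then $I+\frac\tau2H=x^{-1}(I-\zeta P)$ with $0\le\zeta\le1-x$. We have $P_{ii}=0$. Since $M\ge3$, all entries of the stochastic matrix $P$ are at most $\frac14$, and hence so are those of every $P^j$ with $j\ge1$. The Neumann series gives
$$\big((I+\tfrac\tau2H)^{-1}\big)_{ii}\le x\Big(1+\frac14\sum_{j\ge2}(1-x)^j\Big)=\frac{(1+x)^2}4<\frac12 .$$
So the second linearized iterate is negative at node $i$ when $\tau_1$ is small. For small $s>0$, the second iterate of (1) then exceeds $1$ at that node. Thus $\tau_{\rm MP}\le2\sqrt2/K$. ∎
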